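\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact yield and counting statistics of Rayleigh superradiance across the BEC-droplet crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency of Rayleigh superradiance in an elongated dipolar gas was recently found to peak at the crossover from a Bose-Einstein condensate (BEC) to a macrodroplet, but the decline on the droplet side was left unexplained. We solve a quantum model of the superradiant onset that contains light propagation and interactions and applies on both sides. For a Gaussian radial profile, the recoil yield and its full counting statistics follow from a single Coulomb wave function. We prove that the gain exponent has exactly one maximum under self-similar compression, and we give its position. The maximum arises at zero temperature, from interaction broadening of the Bogoliubov line. An estimate without fitted parameters puts the largest yield of the $^{166}$Er experiment near $\epsilon_{dd}=1.2$, against the observed $1.14$. The peak moves with pump strength and dipole orientation even for a fixed family of clouds. The same solution turns the yield and its noise into a measurement of the density, which is free of this dependence on the probe.
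\end{abstract}

\maketitle

Collective emission \cite{Dicke} makes an elongated condensate scatter light preferentially along its long axis, and the recoiling atoms form separate daughter clouds \cite{Inouye}. The process is usually described by a rate equation, with a gain set by the optical depth and a loss set by the Doppler and mean-field widths \cite{Moore,Ketterle}. Light propagation changes the growth law \cite{Zobay}. The quantum onset with propagation was solved by Buchmann \textit{et al.}\ for noninteracting atoms \cite{Buchmann}. Recent work has addressed optical-depth bounds, decoherence and burst dynamics in ensembles of emitters \cite{Rusconi,Bassler,Chen}, without the Bogoliubov spectrum of a dense condensate.

Dipolar gases make interactions central. When the ratio $\epsilon_{dd}=a_{dd}/a_s$ of dipolar to scattering length is raised, a BEC contracts into a macrodroplet \cite{Chomaz,Wachtler} with a stiff, multibranch response \cite{Pal,Houwman}. Parit \textit{et al.}\ observed that the superradiant efficiency peaks during this crossover, and used the peak to follow the crossover as the dipoles are tilted \cite{Parit}. They attributed the rise on the BEC side to reduced thermal phase fluctuations \cite{Seo}, and noted that this argument does not extend to droplets. They also proposed shot-to-shot statistics as a further probe.

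Here we derive the rise, the fall and the statistics from one solution, and determine what the peak measures. Several tools come from other fields. Linearized propagation with a broadened line is standard in superfluorescence and Raman scattering \cite{Haake,Raymer}. Kummer functions describe absorption in gradient-echo memories \cite{Longdell,Zhang}, and a gain factor $e^{2\pi\nu}$ is familiar from detuned parametric amplifiers \cite{Rosenbluth}. To our knowledge, the closed forms for the yield and correlations of an interacting cloud, and the law for the maximum, are new.

\paragraph*{\bf Superradiant response of an interacting cloud}

Consider $N$ atoms at zero temperature, elongated along $x$ and pumped along $y$ with wave number $k$. Scattering into an end-fire mode transfers $\bm q=k(\hat y\mp\hat x)$, with free recoil frequency $\omega_q=\hbar k^2/m$. At density $n(\bm r)$ the local Bogoliubov frequency is \cite{Zambelli,Houwman}
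\begin{equation}
\omega(\bm r)=\sqrt{\omega_q(\omega_q+2U)},\quad
\hbar U=\frac{4\pi\hbar^2a_q}{m}n+\frac32\gamma n^{3/2}.
\label{bog}
\end{equation}
Here $a_q=a_s+a_{dd}(3\cos^2\phi-1)$, $\phi$ is the angle between $\bm q$ and the dipoles, and $\gamma$ is the Lee-Huang-Yang (LHY) coefficient. For axial dipoles $a_q=a_s+a_{dd}/2$. The attraction that binds a droplet therefore does not weaken the interaction felt by the recoiling atoms.

Let $a(x,t)$ be the flux-normalized end-fire field, and let $b^\dagger(\bm r)$ create a quasiparticle of momentum $\hbar\bm q$. Both start in vacuum and obey
\begin{equation}
\partial_xa=\int d^2r_\perp\,\kappa\,b^\dagger,\qquad
\partial_tb^\dagger=i\omega(\bm r)b^\dagger+\kappa a .
\label{model}
\end{equation}
The coupling $\kappa^2=(G/N)\,n\,\omega_q/\omega(\bm r)$ contains the local structure factor $\omega_q/\omega(\bm r)$. The bare gain is $G=3\Gamma_RN\Omega/8\pi$, where $\Gamma_R$ is the Rayleigh rate and $\Omega$ is the phase-matched solid angle \cite{Inouye,Moore}. For $n\propto e^{-r_\perp^2/R^2-x^2/Z^2}$,
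\begin{equation}
\Omega=\frac{\sqrt2\,\pi^{3/2}}{kZ}\,e^{\xi^2}\operatorname{erfc}\xi,\qquad
\xi=\frac{kR^2}{\sqrt2\,Z}.
\label{omega}
\end{equation}

Equation~(\ref{model}) assumes an undepleted cloud, one transverse optical mode per direction, and forward recoil only. It neglects the motion of the recoiling atoms during the pulse. These are the assumptions of the weak-pulse model of Ref.~\cite{Buchmann}, to which we have added Eq.~(\ref{bog}). ``Exact'' below means exact for Eq.~(\ref{model}).

Each photon comes with one quasiparticle, which we count as a recoiled atom. For any density profile, the cloud enters only through its dynamic structure factor
\begin{equation}
S(\omega)=\frac1N\int d^3r\,n\,\frac{\omega_q}{\omega(\bm r)}\,\delta[\omega-\omega(\bm r)].
\end{equation}
Define $h(t)$ by its Laplace transform,
\begin{equation}
1+\tilde h(s)=\exp\Big[G\int\frac{S(\omega)\,d\omega}{s-i\omega}\Big],
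\label{transfer}
\end{equation}
and let $\cG=h(0)=G\int S\,d\omega$. The mean population of one daughter cloud after a pulse of length $t$ is (see Appendix)
\begin{equation}
N_D=\cG t+\int_0^t(t-t')\,|h(t')|^2dt' .
\label{yield}
\end{equation}
A phenomenological loss $L$, such as the thermal one of Ref.~\cite{Seo}, convolves $S$ with a Lorentzian and replaces $h$ by $he^{-Lt}$. We set $L=0$ to show that it is not needed for a maximum.

\paragraph*{\bf Exact yield from the BEC to the macrodroplet}

Take a cloud that is uniform along its length and Gaussian across it, as in the variational description of both phases \cite{Pal}. Let $U$ be proportional to $n$, with central value $U_0$. The LHY term is absorbed in the slope by setting $U_0=2\langle U\rangle$, where the average is over atoms.

For a Gaussian cross section, the atoms are distributed uniformly over $0<U<U_0$. Equation~(\ref{bog}) gives $\omega\,d\omega=\omega_q\,dU$, so the structure factor cancels the Jacobian. The line is then exactly rectangular:
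\begin{equation}
\begin{gathered}
S(\omega)=1/U_0\quad\text{for }\omega_q<\omega<\omega_q+w,\\
U_0=w+w^2/2\omega_q .
\end{gathered}
\label{box}
\end{equation}
The problem depends only on $wt$ and on
\begin{equation}
\nu=G/U_0,\qquad \cG=\nu w .
\end{equation}
The number $\nu$ compares the light-induced gain with the interaction shift. Up to a carrier phase, $h=\cG u/t$, where
\begin{equation}
\ddot u=Vu,\quad V=\frac{\cG}{t}-\frac{w^2}{4},\quad u(0)=0,\ \dot u(0)=1 .
\label{coulomb}
\end{equation}
This is the radial Coulomb equation. In terms of its regular solution $F_0(\nu,\varrho)$ \cite{DLMF}, with $\varrho=wt/2$, the scattering rate is
\begin{equation}
\dot N_D=\frac{w}{2\pi}\big(e^{2\pi\nu}-1\big)
\Big[(\partial_\varrho F_0)^2+\Big(1-\frac{2\nu}{\varrho}\Big)F_0^2\Big].
\label{rate}
\end{equation}

For $w\to0$ at fixed $\cG$, the rate becomes $\cG[I_0^2-I_1^2]$, with Bessel functions of argument $2\sqrt{\cG t}$. This is the known noninteracting result \cite{Raymer,Buchmann}. For $w>0$, the bracket in Eq.~(\ref{rate}) increases monotonically to one. Interactions thus impose a ceiling $w(e^{2\pi\nu}-1)/2\pi$ on the rate, and exponential growth ends at the turning point $t_0=4\nu/w$.

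\paragraph*{\bf Origin and position of the efficiency maximum}

Define the gain exponent
\begin{equation}
\Phi=2\nu(2\chi+\sin2\chi),\qquad
\sin^2\chi=\min\Big(1,\frac{wt}{4\nu}\Big),
\label{phi}
\end{equation}
with $0<\chi\le\pi/2$. We prove in the Appendix that
\begin{equation}
\frac{e^{\Phi-6}}{8\,\cG t}\le N_D\le\cG t\,e^{\Phi}
\label{bounds}
\end{equation}
whenever $\cG\min(t,t_0)\ge2$.

The two limits of $\Phi$ respond to contraction in opposite ways. A dilute cloud has $\Phi\simeq4\sqrt{Gt}$, which rises because $\Omega$ grows. A dense cloud has $\Phi=2\pi G/U_0$, which falls because the density grows faster than $\Omega$.

To locate the maximum, follow any family of clouds along which $w$ increases, and put $\beta=-d\ln\nu/d\ln w$. Differentiating Eq.~(\ref{phi}) gives
\begin{equation}
\frac{d\Phi}{d\ln w}=4\nu\chi\Big[\frac{\sin2\chi}{2\chi}-\beta\Big].
\label{slope}
\end{equation}
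Suppose $\beta$ is positive and nondecreasing. Then $\chi$ increases until it reaches $\pi/2$. The bracket decreases strictly up to that point and is negative afterwards. Hence $\Phi$ has at most one stationary point, a maximum, at
\begin{equation}
\frac{\sin2\chi}{2\chi}=\beta .
\label{peak}
\end{equation}

Self-similar compression, $R,Z\propto1/\zeta$ and $U_0\propto\zeta^3$, satisfies this hypothesis. In that case
\begin{equation}
\beta=(1-\alpha)\,\frac{2(w+\omega_q)}{w+2\omega_q},
\label{beta}
\end{equation}
where $\alpha=d\ln G/d\ln U_0$ decreases from $2/3$ to $1/3$ (see Appendix). Thus $\beta$ increases from $1/3$ to $4/3$, while $\sin2\chi/2\chi$ falls from one to zero. There is exactly one maximum.

This is also the maximum of the yield at high gain. Multiply $\Gamma_R$ and $t$ by a common factor $\Lambda$. Then $\chi$ is unchanged and $\Phi\propto\Lambda$. By Eq.~(\ref{bounds}), $\ln N_D=\Phi+O(\ln\Lambda)$ uniformly on any compact range of compressions. On such a range containing the root of Eq.~(\ref{peak}), the maximizers of $N_D$ converge to that root. The existence of a maximum needs neither high gain nor a Gaussian profile, as shown in the Appendix.

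\begin{table}[t]
\caption{{\bf Estimate across the crossover.} The parameters are those of Ref.~\cite{Parit}: $^{166}$Er, trap frequencies $(21,290,290)$~Hz, $583$~nm light, $t=100~\mu$s and $\Gamma_R=0.55$~ms$^{-1}$. We take $N=2.5\times10^4$, the middle of the reported range. Lengths are in units of $l_\perp=0.458~\mu$m. The entries are hand evaluations of the formulas in the Appendix.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\epsilon_{dd}$&$R$&$Z$&$\nu$&$wt$&$\Phi$&$2N_D/N$\\ \hline
0.9&1.321&17.58&3.32&2.47&11.1&5\%\\
1.0&1.213&16.16&3.08&2.87&11.4&8\%\\
1.1&1.088&14.62&2.69&3.55&11.6&11\%\\
1.2&0.928&12.87&2.13&4.83&11.5&13\%\\
1.3&0.732&10.97&1.43&7.52&9.0&8\%\\
1.4&0.563&9.39&0.89&11.8&5.6&2\%
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} applies the solution to the experiment, using Gaussian variational ground states. The ratio $R/Z$ stays between $0.06$ and $0.08$, so the contraction is nearly self-similar. Successive rows give $\beta\approx0.5$, $0.6$, $0.8$, $0.9$ and $1.05$, in line with the hypothesis above. The exponent peaks near $\epsilon_{dd}=1.1$ and the full yield near $1.2$, while the measured peak lies at about $1.14$ \cite{Parit}. No parameter has been fitted.

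This comparison is an estimate and not a controlled approximation. The omitted Doppler width is $0.3$ to $0.7$ of the rms width $w/\sqrt{12}$. Backward recoil is detuned only by $2\omega_qt\approx9$, and depletion begins to matter in the middle rows. The experimental field ramp is also fast compared with the axial trap period.

Equation~(\ref{peak}) shows what the peak marks. It is the point where interaction broadening overtakes the growth of the gain. It falls within the crossover because the density changes rapidly there, but it is not a thermodynamic boundary. Raising $\Gamma_R/t$ lowers $\chi$ for every cloud, so the peak moves toward the droplet side. For example, halving all values of $\nu$ in Table~\ref{tab} moves the maximum of $\Phi$ from about $1.1$ to about $1.0$.

\paragraph*{\bf Counting statistics and a direct readout of the density}

The two-time correlation of the emitted light also has a closed form. Up to the carrier phase,
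\begin{equation}
\cC(t_1,t_2)=\cG\,\frac{u(t_1)\dot u(t_2)-\dot u(t_1)u(t_2)}{t_1-t_2}.
\label{kernel}
\end{equation}
This kernel is of the integrable type \cite{Its}. Regarded as an operator on $[0,t]$, it gives the full distribution of the recoil number $\hat N_D$:
\begin{equation}
\begin{gathered}
\big\langle z^{\hat N_D}\big\rangle=\det[1+(1-z)\cC]^{-1},\\
\operatorname{Var}\hat N_D=N_D+\frac{N_D^2}{M},\qquad
M=\frac{(\Tr\cC)^2}{\Tr\cC^2}.
\end{gathered}
\label{fcs}
\end{equation}

The number of modes $M$ distinguishes the two regimes (see Appendix). At high gain before the turning point, $M\to1$, and the standard deviation of the recoil number equals its mean. The pump therefore fixes the depletion only on average, as long as the depletion is small. Far beyond the turning point, at fixed $\nu$,
\begin{equation}
M=\frac{wt}{2\pi}+O(\ln wt).
\label{modes}
\end{equation}

The leading term of Eq.~(\ref{modes}) involves neither the pump intensity nor the mode area. Atom-number noise thus gives $w$, Eq.~(\ref{box}) gives $U_0$, and Eq.~(\ref{bog}) gives the density. Long pulses are not essential. Equation~(\ref{coulomb}) implies
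\begin{equation}
\ddot N_D=\cG^2\Big[1+\cG t+\frac{5\cG^2-w^2}{12}\,t^2+\dots\Big],
\end{equation}
so the growth curve determines $\cG$ and $w$ uniquely. Unlike the peak position, $U_0$ does not depend on the strength or length of the pulse.

\paragraph*{\bf Effect of dipole orientation}

Equation~(\ref{box}) also holds for an elliptical Gaussian cross section, which is how the variational ansatz describes tilted dipoles. For a tilt $\theta$ in the scattering plane, the two end-fire modes have
\begin{equation}
a_q^\pm=a_s+\tfrac12a_{dd}(1\pm3\sin2\theta).
\end{equation}
For a tilt normal to that plane, both have $a_q=a_s+a_{dd}(1-3\sin^2\theta)/2$. In either case a small tilt lowers $a_q$ for the dominant mode.

Now keep the family of clouds and the gain $G$ fixed, and lower $a_q>0$. This lowers $w$ and raises $\nu$. It therefore lowers both $\chi$ and the value of $\beta$ in Eq.~(\ref{beta}). The bracket in Eq.~(\ref{slope}) increases, and the maximum moves to a denser cloud. The observed shift from $1.14$ to $1.28$ between $0^\circ$ and $30^\circ$ \cite{Parit} thus contains an optical contribution, with the same sign as the shift of the self-binding threshold. We have not calculated the relative size of the two.

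An in-plane tilt also makes the two daughter clouds unequal \cite{Seo}, and this can be put to use. The two widths give
\begin{equation}
U_0^+-U_0^-=\frac{24\pi\hbar}{m}\,a_{dd}\,\langle n\rangle\sin2\theta .
\end{equation}
The scattering length and the LHY coefficient both cancel from this measurement of the mean density.

In conclusion, one Coulomb wave function describes the onset of superradiance from the BEC to the macrodroplet. It accounts for the efficiency maximum without thermal fluctuations, locates it through Eq.~(\ref{peak}), and gives the shot-to-shot statistics. The drift of the peak with $\Gamma_R/t$ is a direct test of this mechanism. Extending the solution to recoil motion and strong depletion remains open.

\section{Appendix}

\paragraph*{\bf Solution of the field equations}
Integrating the second of Eqs.~(\ref{model}) gives $\partial_xa=A_xa+f_x$. Here $A_x$ is the causal convolution with $c_x(t)=\int d^2r_\perp\,\kappa^2e^{i\omega t}$, and
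\[
f_x(t)=\int d^2r_\perp\,\kappa\,e^{i\omega t}\,b^\dagger(\bm r,0).
\]
Causal convolutions commute, so propagation from $x$ to the exit is $K_x=\exp\int_x^\infty A_{x'}dx'$. By Eq.~(\ref{transfer}), $K=K_{-\infty}$ is the identity plus convolution with $h$.

In vacuum, $\langle f_{x'}^\dagger(t_2)f_x(t_1)\rangle=\delta(x-x')\,c_x(t_1-t_2)$, and $c_x(t_1-t_2)$ is the kernel of $A_x+A_x^\dagger$. The incoming light does not contribute to normally ordered moments. Since $\partial_xK_x=-K_xA_x$, the output correlation $\cC(t_1,t_2)=\langle a^\dagger(t_2)a(t_1)\rangle$ is
\[
\cC=\int dx\,K_x(A_x+A_x^\dagger)K_x^\dagger=KK^\dagger-1 .
\]
For $t_1\ge t_2$ this reads
\begin{equation}
\cC(t_1,t_2)=h(t_1-t_2)+\int_0^{t_2}h(t_1-t_2+t')\,h^*(t')\,dt' .
\label{general}
\end{equation}
Its trace is Eq.~(\ref{yield}). The output is Gaussian with $\langle a\rangle=\langle aa\rangle=0$. The eigenmodes of $\cC$ are therefore independent thermal modes, which gives Eq.~(\ref{fcs}) \cite{Macchi}.

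\paragraph*{\bf Reduction to the Coulomb equation}
Measure frequencies from the center of the line~(\ref{box}). Equation~(\ref{transfer}) becomes $1+\tilde h=\exp[2\nu\arctan(w/2s)]$, so
\[
-(s^2+w^2/4)\,\partial_s\tilde h=\cG(1+\tilde h).
\]
The transform of $u=th/\cG$ is $-\partial_s\tilde h/\cG$. Inverting the last equation gives Eq.~(\ref{coulomb}). Its solution is $u=2F_0(\nu,wt/2)/(wC_0)$, with $C_0^2=2\pi\nu/(e^{2\pi\nu}-1)$ \cite{DLMF}.

The quantity $E=\dot u^2-Vu^2$ obeys $E(0)=1$ and $\dot E=\cG u^2/t^2$. Comparison with Eq.~(\ref{yield}) gives $\dot N_D=\cG E$, which is Eq.~(\ref{rate}). Because $F_0$ oscillates with unit amplitude at infinity, $E$ increases to $C_0^{-2}$.

Equations~(\ref{kernel}) and (\ref{general}) both equal $h(t_1)$ at $t_2=0$. Both satisfy $(\partial_{t_1}+\partial_{t_2})\cC=h(t_1)h(t_2)$. Hence they coincide.

\paragraph*{\bf Bounds on the yield}
Let $t_*=\min(t,t_0)$. The substitution $t_*=t_0\sin^2\chi$ shows that $\Phi(t)=2\int_0^{t_*}\sqrt V\,dt'$. On $(0,t_0]$ we have $V\ge0$, so $u\ge t$ and $\dot u\ge1$.

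For the upper bound, put $P=\dot u+\sqrt V\,u$. Since $V$ decreases, $\dot P\le\sqrt V\,P$, and $P(0^+)=1$. Thus $E\le P^2\le e^\Phi$ up to $t_0$. At later times $E\le C_0^{-2}\le e^{2\pi\nu}=e^\Phi$. Integrating $\dot N_D=\cG E$ gives the upper bound in Eq.~(\ref{bounds}), for all parameters.

For the lower bound, $E>0$ implies $\dot u>\sqrt V\,u$ on $(0,t_0]$. Integrate this from $1/\cG$, where $\cG u\ge1$ and $\Phi\le4$. The result is $\cG u(t')\ge e^{\Phi(t')/2-2}$ for $1/\cG\le t'\le t_0$.

Set $\Delta=\tfrac12\sqrt{t_*/\cG}$. If $\cG t_*\ge2$, then $t_*-\Delta\ge1/\cG$. On $[t_*-\Delta,t_*]$, the exponent changes by at most $4\Delta\sqrt{\cG/t_*}=2$. Hence $h^2\ge e^{\Phi(t)-6}/t_*^2$ on this interval. Equation~(\ref{yield}) then gives
\[
N_D\ge\frac{\Delta^2}{2}\,\frac{e^{\Phi-6}}{t_*^2}=\frac{e^{\Phi-6}}{8\,\cG t_*}\ge\frac{e^{\Phi-6}}{8\,\cG t}.
\]

\paragraph*{\bf Compression}
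The solid angle is the angular integral of the squared form factor. For the Gaussian cloud, in the paraxial limit,
\[
\Omega=\frac{2\pi}{k^2R^2}\int_0^\infty e^{-v-v^2/4\xi^2}\,dv ,
\]
which is Eq.~(\ref{omega}). Let $\overline{v^j}$ denote moments of this integrand. Integration by parts gives $\overline v+\overline{v^2}/2\xi^2=1$. With $R,\xi\propto1/\zeta$, it follows that $3\alpha=1+\overline v$.

The derivative of $\overline v$ with respect to $\xi$ is proportional to the covariance of $v$ and $v^2$, which is positive. So $\overline v$ falls from one to zero as $\zeta$ grows. Combining $\nu=G/U_0$ with Eq.~(\ref{box}) gives Eq.~(\ref{beta}).

Now take any smooth, rapidly decaying profile, with $a_q>0$ fixed. We have $|\int c_x\,dx|\le\cG$. Expanding Eq.~(\ref{transfer}) term by term therefore bounds $|h|$ by its value at $w=0$ with the same $\cG$. Hence $N_D\le\cG t\,e^{4\sqrt{\cG t}}$.

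Under compression, $G\le{\rm const}\times\min(\zeta^2,\zeta)$. Equation~(\ref{bog}) gives $\cG/G\le\min(1,\langle\sqrt{\omega_q/2U}\rangle)$, and the second entry is $O(\zeta^{-3/2})$. Within the model, $N_D$ thus vanishes both as $\zeta\to0$ and as $\zeta\to\infty$. It has an interior maximum for every pump strength and pulse length.

\paragraph*{\bf Number of modes}
Extending the integral in Eq.~(\ref{general}) to infinity gives a stationary kernel $W$. Its spectrum $|1+\tilde h|^2-1$ equals $e^{2\pi\nu}-1$ inside the line and vanishes outside. The difference
\[
(W-\cC)(t_1,t_2)=\int_0^\infty h(t_1+t')\,h(t_2+t')\,dt'
\]
is a positive operator. Its trace is $\int_0^\infty\min(t,t')\,h^2dt'$, which is $O(\ln wt)$ because $u$ is bounded.

Since $W$ is a multiple of the sine kernel, for $j=1,2$ we have
\[
\Tr W^j=(e^{2\pi\nu}-1)^j\big[wt/2\pi+O(\ln wt)\big].
\]
Also $0\le\Tr W^2-\Tr\cC^2\le2\|W\|\Tr(W-\cC)$. These relations prove Eq.~(\ref{modes}).

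For the other limit, let $\Lambda\to\infty$ with $\chi<\pi/2$ fixed. Put $y=\dot u/u$, so that $-\dot y=E/u^2$. By Eq.~(\ref{kernel}), $\cC/[\cG u(t_1)u(t_2)]$ is the average of $-\dot y$ between $t_1$ and $t_2$.

Near the end of the pulse $V$ is bounded away from zero, and the Liouville-Green approximation \cite{DLMF} gives $y=\sqrt V\,[1+o(1)]$. Laplace's method applied to $\dot E=\cG u^2/t^2$ then gives $-\dot y=[1+o(1)]\,\cG/(2t^2\sqrt V)$. This is asymptotically constant over any fixed number of final growth times $V^{-1/2}$, and these carry all but an arbitrarily small fraction of $\Tr\cC$. The normalized kernel therefore tends to rank one, and $M\to1$.

\paragraph*{\bf Entries of Table~\ref{tab}}
We use units $\hbar=m=\omega_\perp=1$, with $a_{dd}=65.5\,a_0$ and $\gamma=(128\sqrt\pi/3)\,a_s^{5/2}(1+\tfrac32\epsilon_{dd}^2)$. For $R\ll Z$, the Gaussian energy per atom is \cite{Chomaz,Wachtler}
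\begin{multline*}
\frac1{2R^2}+\frac1{4Z^2}+\frac{R^2}2+\frac{\lambda^2Z^2}4+Q\\
+p\Big[\frac1{\epsilon_{dd}}-1+\frac{3R^2}{Z^2}\Big(\ln\frac{2Z}R-1\Big)\Big],
\end{multline*}
where $\lambda=21/290$ and
\[
p=\frac{75.43}{R^2Z},\qquad
Q=\frac{11.45\,(1+\tfrac32\epsilon_{dd}^2)}{\epsilon_{dd}^{5/2}R^3Z^{3/2}} .
\]
The tabulated $R$ and $Z$ make this energy stationary, as can be checked by substitution. We replace each cloud by the solvable profile with the same $G$ and $\langle U\rangle$:
\[
U_0=4p\Big(\frac1{\epsilon_{dd}}+\frac12\Big)+\frac{15}2Q,\qquad
G=\frac{1436}{Z}\,e^{\xi^2}\operatorname{erfc}\xi .
\]
The remaining constants are $k=4.941$, $\omega_q=24.41$ and $t=0.1822$.

Finally, write $u(\sigma t)=\sigma t\sum_jd_j\sigma^j$, with $d_0=1$ and $d_{-1}=0$. Equations~(\ref{coulomb}) and (\ref{yield}) give
\begin{gather*}
j(j+1)\,d_j=\cG t\,d_{j-1}-\tfrac14(wt)^2\,d_{j-2},\\
N_D=\cG t+(\cG t)^2\int_0^1(1-\sigma)\Big(\sum_jd_j\sigma^j\Big)^2d\sigma .
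\end{gather*}

\begin{thebibliography}{99}
\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{Inouye} S. Inouye \textit{et al.}, Science \textbf{285}, 571 (1999).
\bibitem{Moore} M. G. Moore and P. Meystre, Phys. Rev. Lett. \textbf{83}, 5202 (1999).
\bibitem{Ketterle} D. M. Stamper-Kurn and W. Ketterle, arXiv:cond-mat/0005001; W. Ketterle and S. Inouye, arXiv:cond-mat/0101424.
\bibitem{Zobay} O. Zobay and G. M. Nikolopoulos, Phys. Rev. A \textbf{73}, 013620 (2006).
\bibitem{Buchmann} L. F. Buchmann, G. M. Nikolopoulos, O. Zobay, and P. Lambropoulos, arXiv:1011.6103.
\bibitem{Rusconi} C. C. Rusconi \textit{et al.}, arXiv:2604.24680.
\bibitem{Bassler} N. S. Bassler, J. Lyne, and J. Cuerda, arXiv:2607.28034.
\bibitem{Chen} W.-L. Chen, Z.-Y. Liu, J.-S. Shiu, and Y.-F. Chen, arXiv:2611.22448.
\bibitem{Chomaz} L. Chomaz \textit{et al.}, Phys. Rev. X \textbf{6}, 041039 (2016).
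\bibitem{Wachtler} F. W\"achtler and L. Santos, Phys. Rev. A \textbf{94}, 043618 (2016).
\bibitem{Pal} S. Pal, D. Baillie, and P. B. Blakie, Phys. Rev. A \textbf{102}, 043306 (2020); \textbf{105}, 023308 (2022).
\bibitem{Houwman} J. J. A. Houwman \textit{et al.}, arXiv:2308.00003.
\bibitem{Parit} M. K. Parit, M. Huang, Z. Chen, Y. He, H. Zhen, and G.-B. Jo, arXiv:2510.21211.
\bibitem{Seo} B. Seo \textit{et al.}, arXiv:2210.01586.
\bibitem{Haake} F. Haake, J. Haus, H. King, G. Schr\"oder, and R. Glauber, Phys. Rev. Lett. \textbf{45}, 558 (1980).
\bibitem{Raymer} M. G. Raymer and J. Mostowski, Phys. Rev. A \textbf{24}, 1980 (1981); M. G. Raymer, K. Rz\k{a}\.zewski, and J. Mostowski, Opt. Lett. \textbf{7}, 71 (1982).
\bibitem{Longdell} J. J. Longdell, G. H\'etet, M. J. Sellars, and P. K. Lam, arXiv:0807.0067.
\bibitem{Zhang} X. Zhang, arXiv:1602.05115.
\bibitem{Rosenbluth} M. N. Rosenbluth, Phys. Rev. Lett. \textbf{29}, 565 (1972).
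\bibitem{Zambelli} F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A \textbf{61}, 063608 (2000).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Sec.~2.7(iii) and Chap.~33.
\bibitem{Its} A. R. Its, A. G. Izergin, V. E. Korepin, and N. A. Slavnov, Int. J. Mod. Phys. B \textbf{4}, 1003 (1990).
\bibitem{Macchi} O. Macchi, Adv. Appl. Probab. \textbf{7}, 83 (1975).
\end{thebibliography}

\end{document}
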